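\documentclass{amsart}
\usepackage[headings]{fullpage}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\def\BZ{\mathbb Z}
\def\BQ{\mathbb Q}
\def\BR{\mathbb R}
\def\BC{\mathbb C}
\def\cA{\mathcal A}
\def\cB{\mathcal B}
\def\cE{\mathcal E}
\def\cI{\mathcal I}
\def\cR{\mathcal R}
\def\cZ{\mathcal Z}
\def\la{\langle}
\def\ra{\rangle}
\def\ve{\varepsilon}
\def\z{\zeta}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{An integral two-variable series for every knot}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the asymptotic form of the Gukov--Manolescu conjecture for all knots,
at all roots of unity simultaneously. We also show that, when the Alexander
polynomial is not monic, the conjectured properties do not determine the series.
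\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Gukov--Manolescu conjecture}

The purpose of this paper is to attach to every knot a two-variable series with
integer coefficients, which has the loop expansion of the colored Jones
function as its asymptotic expansion and satisfies the same recurrences as that
function. The existence of such a series was conjectured by Gukov and Manolescu
\cite{GM}.

Here is some background. Let $J_n(q)\in\BZ[q^{\pm1}]$ be the Jones polynomial
of a knot $K$ colored by the $n$-dimensional representation, normalized to be
$1$ on the unknot. Let $\Delta(x)$ be the symmetric Alexander polynomial, with
$\Delta(1)=1$. By means of the quantum MacMahon Master Theorem \cite{GLZ},
Huynh and L\^e \cite{HL} expressed $J_n$ through the inverse of a quantum
determinant whose classical limit is $\Delta$. This gives an exact counterpart
of the Melvin--Morton--Rozansky {\em loop expansion} \cite{BG,R}:
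\begin{equation}
\label{eq.loop}
J_n(q)=\sum_{k=0}^\infty \frac{P_k(x)}{\Delta(x)^{2k+1}}(q-1)^k,
\qquad x=q^n,\quad P_k\in\BZ[x^{\pm1}],\quad P_0=1.
\end{equation}
When the right hand side is expanded in powers of $x$, each coefficient is a
formal series in $q-1$ over $\BQ$. Conjectures 1.5 and 1.6 of \cite{GM} (see
also \cite[Conj.~1, 2]{P1}) predict a series $F_K(x,q)=\sum_m f_m(q)x^m$ such
that
\begin{itemize}
\item the $f_m$ are $q$-series with {\em integer} coefficients which resum
these formal series, and
\item the quantum $A$-polynomial of $K$ annihilates $F_K$.
\end{itemize}
We take ``resum'' to mean ``have as radial asymptotic expansion''.
Remark \ref{rem.borel} explains why Borel summation in the strict sense is too
much to ask, unless the $f_m$ are rational.

\subsection{Difference operators, multisums and expansions at roots of unity}
\label{sub.def}

Put
$$
\cR=\BZ[q^{\pm1}][(1-q^n)^{-1}: n\ge1],\qquad (q)_n=(1-q)\cdots(1-q^n).
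$$
Let $\cA_r$ be the $\cR$-algebra generated by $M_i^{\pm1},Q_i^{\pm1}$
($1\le i\le r$), where $M_iQ_i=qQ_iM_i$ and all other pairs commute. On
functions of $n\in\BZ^r$, the operator $M_i$ replaces $n_i$ by $n_i+1$ and
$Q_i$ multiplies by $q^{n_i}$. On bilateral series
$\sum_{m\in\BZ^r}\phi_mx^m$, the operator $M_i$ replaces $x_i$ by $qx_i$ and
$Q_i$ multiplies by $x_i$.

A {\em term} is a function $T:\BZ^d\to\cR$ of the form
\begin{equation}
\label{eq.term}
T(k)=
\begin{cases}
(-1)^{s(k)}q^{A(k)}\prod_{j=1}^t (q)_{\ell_j(k)}^{\ve_j}
 & \text{if $\ell_j(k)\ge0$ for all $j$},\\
0 & \text{otherwise}.
\end{cases}
\end{equation}
Here $s$ and the $\ell_j$ are integral affine-linear forms, $A$ is an
integer-valued polynomial of degree at most $2$, and $\ve_j\in\{0,\pm1\}$.
A {\em multisum} is a function $S(n)=\sum_{k\in\BZ^{d-r}}T(n,k)$ of
$n\in\BZ^r$, where $T$ is a term and each sum has finite support.

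The colored Jones function, extended by zero for $n\le0$, is a multisum with
$r=1$. This is the $R$-matrix state sum of a braid, in which every crossing
contributes a signed power of $q$, a $q$-binomial coefficient and a
$q$-Pochhammer symbol; see \cite{GL}, \cite{HL} or \cite[Sec.~2.1]{GW}.

We use one more known result, due to Rozansky \cite{R} for $\z=1$ and to
Garoufalidis and Wheeler \cite[Sec.~1.3]{GW} in general. For every root of
unity $\z$, of order $N$ say, there is a series
\begin{equation}
\label{eq.Jz}
J_\z(x,q)\in\BZ[\z][x^{\pm1},\Delta(x^N)^{-1}][[q-\z]]
\quad\text{with}\quad
J_\z(q^n,q)=J_n(q)\quad\text{for all } n\ge1.
\end{equation}
(The variable $t^{1/N}$ of \cite{GW} is our $x/q$.) For $\z=1$ this is the
series \eqref{eq.loop}. Expanding each coefficient of $J_\z$ at $x=0$, we write
$$
J_\z(x,q)=\sum_{m\in\BZ}\phi_{m,\z}\,x^m,\qquad
\phi_m=(\phi_{m,\z})_\z,\qquad
\Phi_K=\sum_{m\in\BZ}\phi_mx^m .
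$$
The sum is bilateral because the order of the pole at $x=0$ may grow with the
power of $q-\z$.

Let $\cE$ be the ring of families $g=(g_\z)\in\prod_\z\BC[[q-\z]]$ in which
$g_{\bar\z}$ is the complex conjugate of $g_\z$. It lies in the
$\BQ(q)$-vector space $\prod_\z\BC((q-\z))$. Let $\cZ$ be the ring of series
in $\BZ((q))$ that converge for $0<|q|<1$; it contains $\cR$. We write
$f\sim g$ if, for every root of unity $\z$, the function $f$ has asymptotic
expansion $g_\z$ to all orders as $q\to\z$ radially.

\subsection{A series for every knot}

Our main result is the following.

\begin{theorem}
\label{thm.1}
For every knot $K$ there is a series $F_K(x,q)=\sum_{m\in\BZ}f_m(q)x^m$, with
all $f_m\in\cZ$, such that:
\begin{itemize}
\item[(a)] $f_m\sim\phi_m$ for every $m$.
\item[(b)] If $P\in\cA_1$ and $(PJ)(n)=0$ for all large $n$, then $PF_K=0$.
\item[(c)] Every $\BZ[q^{\pm1}]$-linear relation among the $\phi_m$ holds among
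the $f_m$. In particular, $f_m=0$ when $\phi_m=0$.
\end{itemize}
The same holds if the expansion at $x=0$ is replaced, as in \cite{GM}, by the
average of the expansions at $0$ and $\infty$.
\end{theorem}

Part (a) at $\z=1$ and part (b) are the two conjectured properties. At the
other roots of unity, $J_\z(x,\z)$ is the ADO polynomial divided by
$\Delta(x^N)$ (see \cite{W}), so (a) also gives the limits predicted in
\cite{GHN}.

The difficulty lies in combining (a) with (b). A recurrence ties together
infinitely many $f_m$, and solving it involves infinitely many divisions, each
of which could destroy integrality or create poles in the unit disk. We will
show that for multisums this never happens.

\begin{theorem}
\label{thm.2}
Let $S$ be a multisum on $\BZ^r$. Let $\Phi=\sum_{m\in\BZ^r}\phi_mx^m$, with
$\phi_m\in\cE$, be annihilated by every operator in $\cA_r$ that annihilates
$S$. Then there are $f_m\in\cZ$ with $f_m\sim\phi_m$ which satisfy every
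$\cR$-linear relation satisfied by the $\phi_m$.
\end{theorem}

We should say what Theorem \ref{thm.1} does not do. The construction uses only
the colored Jones function, but it involves choices, so it does not single out
a preferred series. Nor does it address the surgery formula or the
categorification proposed in \cite{GM}. In Section \ref{sec.remarks} we show
that the choices cannot be removed by asymptotics and recurrences alone.

\subsection{Earlier work}

Gukov and Manolescu constructed their series for torus knots. Park did so for
positive braid knots \cite{P1} and for homogeneous braid knots \cite{P2}, and
his method covers all fibered knots with at most $12$ crossings \cite{OSSS}.
In these cases the $f_m$ are explicit Laurent polynomials, which is possible
only when $\Delta$ is monic. Formulas for some non-fibered knots were found
experimentally in \cite{P1}.

The proof adapts several known ideas. As in \cite{GLZ} and \cite{WZ}, we
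eliminate difference operators. Lemma \ref{lem.b} is an integral version, for
terms, of the Bernstein--Sato relations of $q$-holonomic systems \cite{S}.
The compactness argument in Lemma \ref{lem.fg} is that of Bieri and Strebel
\cite{BS}. Lemma \ref{lem.tame} imitates Kashiwara's lemma on $D$-modules.
For related finiteness results on skein modules, see \cite{BD}. The first half
of Lemma \ref{lem.lift} is a variant of the Borel--Ritt theorem. Its second
half rests on the vanishing of $(q)_\infty$ at the roots of unity, which is
pointed out in \cite{GM} as a source of ambiguity.

\section{Proof}

\subsection{Lemmas on difference operators}

Fix a term $T$ as in \eqref{eq.term}. We use multi-index notation, so that
$M^uQ^a=q^{\la a,u\ra}Q^aM^u$. The algebras $\cA_r$ are Noetherian, being
iterated skew Laurent extensions of $\cR$. Note that $1-q^n$ and $1+q^n$ are
units of $\cR$ for $n\ne0$.

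Let $\lambda_j\in\BZ^d$ be the linear part of $\ell_j$, and let $H$ be the
Hessian of $A$, a symmetric integer matrix. For $v\in\BZ^d$ put
$$
\mu_j=\la\lambda_j,v\ra,\qquad
p_j=\prod_{\min(0,\mu_j)<i\le\max(0,\mu_j)}
\bigl(1-q^{i+\ell_j(0)}Q^{\lambda_j}\bigr).
$$

\begin{lemma}
\label{lem.shift} (shifting a term)
For every $v\in\BZ^d$ there are a sign and an integer $c$ such that $T$ is
annihilated by
$$
D_v=\Bigl(\prod_j p_j^2\Bigr)M^v\pm q^cQ^{Hv}\prod_j p_j^{2+\ve_j\sgn\mu_j}.
$$
\end{lemma}

\begin{proof}
The factor $p_j$ vanishes at $k$ precisely when exactly one of $\ell_j(k)$ and
$\ell_j(k+v)$ is negative. If this happens for some $j$, both summands of
$(D_vT)(k)$ are zero. Otherwise, either $T(k)=T(k+v)=0$, or both values are
nonzero and
$$
T(k+v)/T(k)=(-1)^{s(v)-s(0)}q^{A(v)-A(0)+\la Hv,k\ra}
\prod_jp_j(k)^{\ve_j\sgn\mu_j}. \qedhere
$$
\end{proof}

Given $w\in\BR^d$, assign to $Q^aM^u$ the {\em weight} $\la a,w\ra$. The
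{\em initial form} of an operator is its homogeneous component of largest
weight.

\begin{lemma}
\label{lem.b} (binomial initial forms)
Let $w\ne0$, and let $U$ be the smallest rational subspace of $\BR^d$
containing $w$. There is $u\in U\cap\BZ^d$ with $\la u,w\ra>0$, and an operator
$P_w$ annihilating $T$ whose initial form is a product, possibly empty, of
binomials $M^u\pm q^c$ with $c\in\BZ$.
\end{lemma}

\begin{proof}
The initial forms of the operators annihilating $T$ span a left ideal $\cI$,
and every nonzero homogeneous element of $\cI$ is such an initial form. Put
$$
Z=\{j:\la\lambda_j,w\ra=0\},\qquad
B=H+\sum_{\la\lambda_j,w\ra>0}\ve_j\lambda_j\lambda_j^{\top}.
$$
The matrix $B$ is symmetric and integral. If $j\in Z$, then $p_j$ is
homogeneous of weight $0$. Otherwise its initial form is $1$ or
$\pm q^cQ^{|\mu_j|\lambda_j}$, according as $\la\lambda_j,w\ra$ is negative or
positive. So, after left multiplication of $D_v$ by an invertible monomial,
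its two summands have initial forms
$$
\Bigl(\prod_{j\in Z}p_j^2\Bigr)M^v
\qquad\text{and}\qquad
\pm q^cQ^{Bv}\prod_{j\in Z}p_j^{2+\ve_j\sgn\mu_j},
$$
of weights $0$ and $\la Bv,w\ra$. This has two consequences.
\begin{itemize}
\item[(i)] If $\la Bv,w\ra\ne0$, then $\cI$ contains a product, possibly empty,
of factors $1-q^cQ^{\lambda_j}$ with $j\in Z$ and $\la\lambda_j,v\ra\ne0$.
(When the first summand dominates, multiply on the left by $M^{-v}$.)
\item[(ii)] If $\la Bv,w\ra=0$ and $\la\lambda_j,v\ra=0$ for all $j\in Z$, then
$\cI$ contains an element $M^v\pm q^cQ^{Bv}$.
\end{itemize}

Consider the ideal $\mathfrak a=\cI\cap\cR[Q_1^{\pm1},\dots,Q_d^{\pm1}]$ of a
commutative Noetherian ring. If $1\in\mathfrak a$, the empty product will do.
Otherwise, for each of the finitely many primes $\mathfrak p$ minimal over
$\mathfrak a$, put
$$
Z_{\mathfrak p}=\{j\in Z: 1-q^cQ^{\lambda_j}\in\mathfrak p
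\text{ for some } c\in\BZ\}.
$$
We claim that $Bw$ lies in the real span of
$\{\lambda_j:j\in Z_{\mathfrak p}\}$. If not, some $v\in\BZ^d$ is orthogonal to
these $\lambda_j$ and has $\la Bv,w\ra=\la v,Bw\ra\ne0$. By (i), $\mathfrak p$
contains a product of factors $1-q^cQ^{\lambda_j}$ with
$j\in Z\setminus Z_{\mathfrak p}$. This is impossible, since $\mathfrak p$ is
prime.

Every rational linear equation satisfied by $w$ holds on $U$. Hence every
$u\in U$ is orthogonal to $\lambda_j$ for $j\in Z$, and $Bu$ lies in the span
of $\{\lambda_j:j\in Z_{\mathfrak p}\}$ for each $\mathfrak p$. Choose
$u\in U\cap\BZ^d$ with $\la u,w\ra>0$. Replacing $u$ by a positive multiple, we
may assume that $Bu$ lies in each of the corresponding integral spans. Then
each $\mathfrak p$ contains an element $Q^{Bu}-q^c$. A power of the product of
these elements lies in $\mathfrak a$. Thus
$$
b(Q^{Bu})\in\cI\qquad\text{for some polynomial } b(X)=\prod_i(X-q^{c_i}).
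$$

Since $Bu$ is a combination of the $\lambda_j$ with $j\in Z$, we have
$\la Bu,w\ra=\la Bu,u\ra=0$. By the first equality and (ii),
$Y-Q^{Bu}\in\cI$ for some $Y=\pm q^cM^u$. By the second, $Y$ commutes with
$Q^{Bu}$. So $b(Y)-b(Q^{Bu})$ is a left multiple of $Y-Q^{Bu}$, and
$b(Y)\in\cI$. Up to a unit, $b(Y)$ has the required form.
\end{proof}

\begin{lemma}
\label{lem.fg} (elimination)
Let $I\subset\{1,\dots,d\}$, and let $\cB$ be the $\cR$-algebra generated by
$M_i^{\pm1},Q_i^{\pm1}$ for $i\notin I$. Then
$$
\cA_dT\Big/\sum_{i\in I}(M_i-1)\cA_dT
$$
is a finitely generated $\cB$-module.
\end{lemma}

\begin{proof}
In the quotient, $[Q^aM^uG]=q^{-\la a,u\ra}[Q^aG]$ for $u\in\BZ^I$ and
$G\in\cA_dT$. So the classes $e_a=[Q^aT]$, $a\in\BZ^I$, generate it over $\cB$.

For a unit vector $w\in\BR^I$, Lemma \ref{lem.b} gives $u\in\BZ^I$ and $P_w$.
The equation $[Q^aP_wT]=0$ shows that
\begin{equation}
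\label{eq.reduce}
\prod_i\bigl(q^{-\la a,u\ra}\pm q^{c_i}\bigr)\,e_a\ \in\
\sum_{a'\in E_w}\cB\, e_{a+a'} ,
\end{equation}
where $E_w\subset\BZ^I$ is a finite set, independent of $a$, with
$\la a',w\ra<0$ for $a'\in E_w$. For some $\delta>0$, the inequalities
$\la u,w'\ra>\delta$ and $\la a',w'\ra<-\delta$ ($a'\in E_w$) hold for all $w'$
in a neighborhood of $w$. Finitely many of these neighborhoods cover the unit
sphere of $\BR^I$.

Given $a\ne0$, use one of them that contains $a/|a|$. If $|a|$ exceeds a
constant that depends only on the cover, the product in \eqref{eq.reduce} is a
unit of $\cR$, and
$$
|a+a'|^2\le|a|^2-2\delta|a|+|a'|^2<|a|^2\qquad(a'\in E_w).
$$
By induction on $|a|^2$, the $e_a$ with $|a|$ at most that constant generate
the quotient.
\end{proof}

We have to pass from a term to a single multisum, which generates only a
submodule of what summation produces. For an $\cA_r$-module $X$, consider the
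$\cA_{r-1}$-module $\overline X=X/(M_r-1)X$. Call $X$ {\em tame} if it is
finitely generated and either $r=0$ or $\overline X$ is tame. By Lemma
\ref{lem.fg}, the module $\cA_dT$ is tame.

\begin{lemma}
\label{lem.tame}
Submodules, quotients and extensions of tame modules are tame.
\end{lemma}

\begin{proof}
We use induction on $r$; the case $r=0$ holds because $\cR$ is Noetherian. An
exact sequence $0\to X'\to X\to X''\to0$ gives an exact sequence
\begin{equation}
\label{eq.snake}
\ker(M_r-1\,|\,X'')\to\overline{X'}\to\overline X\to\overline{X''}\to0.
\end{equation}
This settles quotients and extensions. For submodules it remains to show that
the kernel of $M_r-1$ on a tame module $Y$ is a tame $\cA_{r-1}$-module.

Let $Y_m$ be the set of elements of $Y$ killed by a power of $M_r-q^m$. Then
$Y_m=Q_r^mY_0$. The differences $q^m-q^{m'}$ with $m\ne m'$ are units.
Therefore the sum $Y_*=\sum_mY_m$ is direct, and it consists of all elements
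killed by some product of operators $M_r-q^m$. It is an $\cA_r$-submodule, so
it is generated by finitely many elements, which we may take in $Y_0$. These
elements generate $Y_0$ over $\cA_{r-1}[M_r^{\pm1}]$. Hence $M_r-1$ is
nilpotent on $Y_0$.

The operator $M_r-1$ is injective on $Y/Y_*$ and bijective on $Y_m$ for
$m\ne0$. By \eqref{eq.snake}, the module $\overline{Y_*}=Y_0/(M_r-1)Y_0$ embeds
in $\overline Y$, so it is tame by induction. The powers of $M_r-1$ define a
finite filtration of $Y_0$ whose graded pieces are quotients of this module.
By induction again, $Y_0$ is tame, and so is its submodule $\ker(M_r-1)$.
\end{proof}

\subsection{A lemma on $q$-series}

\begin{lemma}
\label{lem.lift}
For every $g\in\cE$ there is $G\in\cZ$ with $G\sim g$.
\end{lemma}

\begin{proof}
We first ignore integrality. List all pairs $(\z,j)$ with $j\ge0$ as
$(\z_k,j_k)$, $k\ge1$, so that $(\z,j)$ precedes $(\z,j+1)$. Put
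$\pi_k(q)=\prod_{i<k}(q-\z_i)$, and let $\nu_k(\z)$ be its order of vanishing
at $\z$. Thus $\nu_k(\z_k)=j_k$. Define successively
$$
h_k(q)=c_k\,\pi_k(q)\Bigl(\frac{1+q/\z_k}{2}\Bigr)^{n_k}.
$$
Here $c_k\in\BC$ is chosen so that $h_1+\dots+h_k$ and $g_{\z_k}$ have the same
coefficient of $(q-\z_k)^{j_k}$. This choice is independent of $n_k$, and it
preserves the coefficients matched earlier. Then $n_k$ is chosen so large that
\begin{align*}
|h_k(q)|&\le2^{-k} &&\text{for } |q|\le1-1/k,\\
|h_k(q)|&\le2^{-k}|q-\z|^{\nu_k(\z)-1}
&&\text{for } q\in[0,\z),\ \z\in\{\z_1,\dots,\z_k\}.
\end{align*}
The second condition can be met because the polynomial
$\pi_k(q)(q-\z)^{1-\nu_k(\z)}$ vanishes at $\z$, and $|1+q/\z_k|<2$ in the open
unit disk.

The sum $h=\sum_kh_k$ is holomorphic in the disk. Fix $\z$ and $j$, and choose
$k$ with $\nu_k(\z)>j$. Then $h_1+\dots+h_{k-1}$ agrees with $g_\z$ through
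order $j$, and the sum of the other $h_i$ is bounded by $|q-\z|^j$ on $[0,\z)$.
So $h\sim g$. Replacing $h$ by $\frac12(h(q)+\overline{h(\bar q)})$, we may
assume that its Taylor coefficients are real.

Since $(q)_\infty=1+O(q)$, we can choose $\theta_0,\theta_1,\ldots\in[0,1)$ one
at a time so that
$$
G(q)=h(q)+(q)_\infty\sum_{n\ge0}\theta_nq^n
$$
has integer coefficients. Then $|G-h|\le|(q)_\infty|/(1-|q|)$. The Dedekind eta
function is a cusp form, so $(q)_\infty=O(e^{-c/(1-|q|)})$ along the radius to
$\z$, for some $c=c(\z)>0$. Hence $G\sim g$.
\end{proof}

\subsection{Proof of Theorem \ref{thm.2}}

Write $S(n)=\sum_kT(n,k)$. Summation over $k$ maps the tame $\cA_r$-module
$$
\cA_dT\Big/\sum_{i>r}(M_i-1)\cA_dT
$$
onto a module of functions on $\BZ^r$ that contains $S$. By Lemma
\ref{lem.tame}, $\cA_rS$ is tame. In particular,
$$
W=\cA_rS\Big/\sum_{i\le r}(M_i-1)\cA_rS
$$
is finitely generated over $\cR$.

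By hypothesis, sending $PS$ to the coefficient of $x^0$ in $P\Phi$ is a
well-defined $\cR$-linear map on $\cA_rS$. It factors through $W$, since the
$M_i$ preserve constant terms. Its image is the $\cR$-span $V$ of the $\phi_m$.
So $V$ is finitely generated, and it is torsion-free because it lies in a
$\BQ(q)$-vector space.

Now $\cR$ is a principal ideal domain. Indeed, it is a localization of the
factorial ring $\BZ[q]$, and it has dimension one, since every maximal ideal of
$\BZ[q]$ has a finite residue field and therefore contains $q$ or some $1-q^n$.
So $V$ has a basis $g_1,\dots,g_s$. After multiplication by units of $\cR$, the
$g_i$ are $\BZ[q^{\pm1}]$-combinations of the $\phi_m$, and so lie in $\cE$.

Choose $G_i\in\cZ$ with $G_i\sim g_i$ by Lemma \ref{lem.lift}, and let
$\sigma:V\to\cZ$ be the $\cR$-linear map with $\sigma(g_i)=G_i$. Asymptotic
expansions may be added and multiplied by rational functions, so
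$\sigma(v)\sim v$ for all $v\in V$. The series $f_m=\sigma(\phi_m)$ have the
required properties.
\qed

\subsection{Proof of Theorem \ref{thm.1}}

\begin{lemma}
\label{lem.rec}
Suppose that $P\in\cA_1$, $c\in\cR[x^{\pm1}]$ and $(PJ)(n)=c(q^n)$ for all
large $n$. Then $P\Phi_K=c$. Moreover, $\phi_m\in\cE$ for all $m$.
\end{lemma}

\begin{proof}
Let $G\in\BC[x^{\pm1},\Delta(x^N)^{-1}][[q-\z]]$ satisfy $G(q^n,q)=0$ for all
large $n$. Since $\Delta(1)=1$, we may write
$G(e^y,\z e^h)=\sum g_{ij}y^ih^j$. If $N$ divides $n$, then $q^n=e^{nh}$. So for
each $l$ the polynomial $\sum_ig_{i,l-i}n^i$ has infinitely many zeros, and
therefore $G=0$.

This shows that \eqref{eq.Jz} determines $J_\z$. Hence $J_{\bar\z}$ is the
conjugate of $J_\z$, and $\phi_m\in\cE$. Applied to $G=PJ_\z-c$, after clearing
denominators, it shows that $PJ_\z=c$. Finally, expansion at $x=0$ commutes
with $M_1$ and $Q_1$.
\end{proof}

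By Lemma \ref{lem.rec} with $c=0$, Theorem \ref{thm.2} applies to the colored
Jones function and $\Phi_K$. This gives (a) and (c). If $P$ is as in (b), then
$P\Phi_K=0$. Each coefficient of this equation is a finite linear relation
among the $\phi_m$, so $PF_K=0$. Expansion at $x=\infty$ also commutes with
$M_1$ and $Q_1$, so the same argument applies to the averaged expansion.
\qed

\section{Some remarks on uniqueness}
\label{sec.remarks}

Gukov and Manolescu expected the recurrence and the limit at $q=1$ to determine
their series. As it stands this cannot be so, because one may multiply $F_K$ by
$1+(q)_\infty$. It is natural to remove that freedom by imposing the
{\em inhomogeneous} recurrences too. In fact one can impose much more. Say that
$F=\sum f_mx^m$ is {\em normalized} if $f_m\sim\phi_m$ for all $m$, and if every
finite relation
$$
\sum_mc_m\phi_m=c,\qquad c_m,c\in\BZ[q^{\pm1}],
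$$
remains true with $f_m$ in place of $\phi_m$. By Lemma \ref{lem.rec}, such an
$F$ satisfies all recurrences of the colored Jones function, homogeneous or
not. Let $\alpha$ be the absolute value of the leading coefficient of $\Delta$.

\begin{theorem}
\label{thm.3}
For every knot there are a positive integer $D$ dividing a power of $\alpha$
and a normalized series with coefficients in $D^{-1}\cZ$. If every $\phi_m$
lies in $\BZ[q^{\pm1}]\subset\cE$, this series is unique. Otherwise, and in
particular whenever $\alpha>1$, there are uncountably many.
\end{theorem}

\begin{proof}
Let $V$ be the $\cR$-span of $1$ and the $\phi_m$. It is finitely generated, by
the proof of Theorem \ref{thm.2}. Hence $V_0=V\cap\BQ(q)$ equals $D^{-1}\cR$ for
some $D\in\BZ[q]$, which we may take to have positive leading coefficient and
to be divisible neither by $q$ nor by a cyclotomic polynomial.

There is $c\in\BZ[q]$, a unit of $\cR$, such that $c/D$ is a
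$\BZ[q^{\pm1}]$-combination of $1$ and the $\phi_m$. By \eqref{eq.Jz}, the
coefficients of $\phi_{m,\z}$ lie in $\BZ[\z,1/\alpha]$. So $D(\z)$ divides
$c(\z)$ in that ring, for every $\z$. Suppose that an irreducible factor $\pi$
of $D$ in $\BZ[q]$ does not divide $\alpha$. Then
$(\BZ[q]/(\pi))[1/(\alpha cq)]$ is a nonzero finitely generated ring, so it maps
onto a finite field. The image of $q$ is a root of a cyclotomic polynomial.
This gives, for some $\z$, a homomorphism from $\BZ[\z,1/\alpha]$ to a field
that kills $D(\z)$ but not $c(\z)$, a contradiction. Thus $D$ is an integer
dividing a power of $\alpha$.

The module $V/V_0$ is torsion-free, so
$V=V_0\oplus\cR g_1\oplus\dots\oplus\cR g_s$ with $g_i\in\cE$. Define
$\sigma:V\to D^{-1}\cZ$ to be the identity on $V_0$ and to send $g_i$ to a
series $G_i$ given by Lemma \ref{lem.lift}. Then $\sum\sigma(\phi_m)x^m$ is
normalized.

If $s>0$, we may add $(q)_\infty\sum\theta_nq^n$ to $G_1$, for any sequence
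$\theta_n\in\{0,1\}$. This gives uncountably many distinct normalized series,
because $1$ and the $\phi_m$ span $V$.

If $s=0$, then $D\phi_m$ lies in $\cR$ and has no pole at a root of unity, so it
lies in $\BZ[q^{\pm1}]$. Setting $q=1$ gives $D/\Delta\in\BZ((x))$. If a prime
$p$ divides $D$, then it divides the series $D/\Delta$, since $\Delta\ne0$ in
the field $\mathbb F_p((x))$. Removing such primes one at a time, we get
$1/\Delta\in\BZ((x))$. So $\alpha=D=1$, every $\phi_m$ lies in $\BZ[q^{\pm1}]$,
and normalization forces $f_m=\phi_m$. Conversely, if every $\phi_m$ lies in
$\BZ[q^{\pm1}]$, then $s=0$.
\end{proof}

\begin{remark}
\label{rem.borel}
A Borel sum in the usual sense is holomorphic near the vertex of a sector of
opening greater than $\pi$ in the variable $\log q$. If $f_m\in\cZ$ were the
Borel sum of $\phi_{m,1}$, it would continue across an arc of the unit circle.
By the P\'olya--Carlson theorem \cite{C}, an integral power series that
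converges in the unit disk and continues across an arc is rational. So, for
coefficients in $\cZ$, the strict coefficientwise Borel reading of the
conjecture can hold only if every $\phi_{m,1}$ is a rational function.
\end{remark}

\begin{remark}
The $q$-holonomicity of the colored Jones function \cite{GL} is not enough for
Theorem \ref{thm.2}. Let $S(n)=\prod_{j=0}^{n-1}(2+q^j)$ for $n\ge0$. By
division with remainder, the operators that annihilate $S$ for large $n$ are
the left multiples of $M_1-2-Q_1$. They annihilate $\sum\phi_mx^m$ when
$(q^m-2)\phi_m=\phi_{m-1}$ for all $m$, and this system has a solution in $\cE$
with $\phi_0=1$. But in any solution in $\BZ((q))$, the lowest coefficient of
$f_0=f_m\prod_{j=1}^m(q^j-2)$ is divisible by every power of $2$, so $f_0=0$.
In particular, $S$ is a $q$-holonomic sequence of polynomials that is not a
multisum.
\end{remark}

Theorem \ref{thm.3} shows that, outside the polynomial case, a preferred series
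must be selected by a condition of a different kind, such as a modular or a
categorical one. Finding such a condition remains an open problem.

\end{document}
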